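# A Tits alternative for profinite completions of 3-manifold groups and virtually special groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a torsion-free hyperbolic virtually compact special group. We prove that a finitely generated closed subgroup of $\widehat\Gamma$ is projective or contains a non-abelian free profinite group. This settles a conjecture of Lopes and Zalesskii. We prove a relatively hyperbolic version, and we characterise the finitely generated profinite groups without non-abelian free profinite subgroups that embed in the completion of a compact orientable 3-manifold group.

## 1. Introduction

Subgroups of profinite groups are closed, homomorphisms are continuous, and $d(H)$ is the least number of topological generators of $H$. A *class* $\mathcal C$ of finite groups is closed under subgroups, quotients and extensions. It is *proper* if it omits some finite group.

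### Previous results

Let Γ be torsion-free, hyperbolic and virtually compact special.

* Wilton and Zalesskii showed that finitely generated pro-$p$ subgroups of $\widehat\Gamma$ are free pro-$p$ [WZ2, Theorem F]. They treated 3-manifold groups in [WZ3].
* Lopes and Zalesskii [LZ1] showed that finitely generated prosoluble subgroups of $\widehat\Gamma$ are projective. In the toral relatively hyperbolic case, they showed that such subgroups are virtually abelian or virtually embed in a free prosoluble product of abelian pro-$p$ groups. They also listed the possibilities for compact orientable 3-manifolds.
* For a proper class $\mathcal C$, the best result I know is in [LZ2]. If a pro-$\mathcal C$ subgroup fixes no vertex of the profinite tree of a malnormal hierarchy, then its vertex stabilizers involve only finitely many primes. That paper conjectures that finitely generated pro-$\mathcal C$ subgroups of $\widehat\Gamma$ are projective.

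### New results

Call a profinite group **narrow** if it does not contain the free profinite group $\widehat F_2$. Subgroups and quotients of narrow groups are narrow. Every finite group is a section of $\widehat F_2$, so pro-$\mathcal C$ groups are narrow whenever $\mathcal C$ is proper.

**Theorem A.** *Let Γ be hyperbolic and virtually compact special. Every finitely generated narrow subgroup of $\widehat\Gamma$ is virtually projective. It is projective if Γ is torsion-free.*

This proves the conjecture of [LZ2].

The other statements use a form of relative projectivity (compare [Ha, P]). An *embedding problem* for $H$ consists of a homomorphism $\varphi:H\to Q$ and an epimorphism $\pi:\tilde Q\to Q$ of finite groups. A *lift on* $K\le H$ is a homomorphism $\psi:K\to\tilde Q$ with $\pi\psi=\varphi|_K$. Two lifts are *equivalent* if they are conjugate by an element of $\ker\pi$.

We say that $H$ is **projective relative to** $H_1,\dots,H_r$ if:

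* the family is malnormal, that is, $H_i\cap hH_jh^{-1}\ne1$ implies $i=j$ and $h\in H_i$; and
* for every embedding problem and all lifts $\psi_i$ on the $H_i$, there is a lift on $H$ whose restriction to each $H_i$ is equivalent to $\psi_i$.

We allow $r=0$, which is ordinary projectivity. If $H$ is finitely generated and pro-$\mathcal C$, then it is a retract of the free pro-$\mathcal C$ product of the $H_i$ and a free pro-$\mathcal C$ group (Lemma 2.1).

**Theorem B.** *Let Γ be torsion-free, virtually compact special, and hyperbolic relative to virtually abelian subgroups $P_1,\dots,P_m$. Call a subgroup of $\widehat\Gamma$ parabolic if it is conjugate into some $\overline{P_j}$. Let $H\le\widehat\Gamma$ be finitely generated and narrow. Then either $H$ is parabolic, or there is a prime $p$ such that $H$ is projective relative to parabolic pro-$p$ subgroups $H_1,\dots,H_r$ with $\sum d(H_i)\le d(H)$.*

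This removes both solubility and the passage to an open subgroup from the corresponding theorem of [LZ1].

**Theorem C.** *A finitely generated narrow profinite group $H$ embeds in $\widehat{\pi_1M}$ for some compact orientable 3-manifold $M$ if and only if one of the following holds.*

* *(a) $H$ embeds in $\widehat{\pi_1N}$, where $N$ is a compact orientable Seifert fibred or Sol manifold.*
* *(b) For some prime $p$, $H$ is projective relative to finitely many pro-$p$ subgroups of type (a).*
* *(c) $H$ is projective relative to finitely many finite subgroups of type (a).*

*In case (a), either $\pi_1N$ is virtually soluble, or $H$ has a torsion-free procyclic normal subgroup $Z$, on which it acts by $\pm1$, such that $H/Z$ is projective relative to finitely many finite cyclic subgroups.*

**Corollary D.** *Let $M$ be an orientable hyperbolic 3-manifold of finite volume, $\mathcal C$ a proper class, and $H$ a finitely generated pro-$\mathcal C$ group.*

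1. *If $M$ is closed, $H$ embeds in $\widehat{\pi_1M}$ if and only if $H$ is projective.*
2. *If $M$ has cusps, $H$ embeds in $\widehat{\pi_1M}$ if and only if it embeds in $\widehat{\mathbb Z}^2$, or in a free pro-$\mathcal C$ product of finitely many copies of $\mathbb Z_p^2$ (for one prime $p$) and a free pro-$\mathcal C$ group of finite rank.*

### Method

Suppose a narrow group acts acylindrically on a profinite tree. As in [WZ2, LZ1], the points with non-trivial stabilizer form a graph whose abstract components have bounded diameter. This does not by itself give relative projectivity. For example, a Sylow subgroup of a profinite surface group acts acylindrically with free pro-$p$ vertex stabilizers, yet has cohomological dimension 2. The same example shows that Theorem A needs finite generation.

We use Dehn filling to make the edge groups finite while preserving acylindricity. For these actions we deduce an accessibility theorem from finite generation, and then we pass to the limit. A permutation group argument, extending an idea of Jarden and Pop [J, P], reduces the primes involved in the stabilizers to a single prime. We do not use the earlier pro-$p$ and prosoluble theorems.

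## 2. Relative projectivity

**Lemma 2.1.** *Let $H$ be finitely generated and projective relative to $H_1,\dots,H_r$.*

1. *We have $d(H_i)\le d(H)$. If all $H_i$ are pro-$p$, then $\sum d(H_i)\le d(H)$.*
2. *If each $H_i$ is projective relative to subgroups $H_{ij}$, then $H$ is projective relative to all the $H_{ij}$. In particular, projective members of the family may be deleted.*
3. *If $H$ is pro-$\mathcal C$, for any class $\mathcal C$, then $H$ is a retract of the free pro-$\mathcal C$ product $P=H_1\amalg\dots\amalg H_r\amalg F$, where $F$ is free pro-$\mathcal C$ of rank $d(H)$.*

*Proof.* (1) Take $Q=1$. Every finite quotient of $H_i$ is then a quotient of $H$, and $\operatorname{Hom}(H,\mathbb F_p)\to\bigoplus\operatorname{Hom}(H_i,\mathbb F_p)$ is onto.

(2) Solve an embedding problem first on each $H_i$ and then on $H$. Malnormality is immediate.

(3) Let $N$ be the kernel of an epimorphism $P\to H$ that is the inclusion on each $H_i$. Choose open normal subgroups $P=R_0\ge R_1\ge\cdots$ with trivial intersection, and put $N_n=N\cap R_n$. Then $P/N_{n+1}$ is the fibre product of $P/N_n$ and $P/R_{n+1}$ over $P/N_nR_{n+1}$. So we can lift the identity $H\to P/N_0$ successively to maps $H\to P/N_n$ that are $N$-conjugate on each $H_i$ to the natural map. Their limit is a section. ∎

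**Lemma 2.2.** *For a malnormal family of pro-$p$ subgroups $H_1,\dots,H_r$, it suffices to check relative projectivity on embedding problems with elementary abelian kernel.*

*Proof.* This is a Frattini argument. Induct on the order of $N=\ker\pi$. If $N$ has a proper non-trivial subgroup that is normal in $\tilde Q$, solve the problem in two steps. So assume that $N$ is minimal normal and non-abelian.

Choose a prime $\ell$ dividing $|N|$, with $\ell=p$ if possible. The number of Sylow $\ell$-subgroups of $N$ is prime to $p$, so each $p$-group $\psi_i(H_i)$ normalizes one of them. After passing to equivalent lifts, they all normalize the same one, say $S$. The group $N_{\tilde Q}(S)$ maps onto $Q$ with smaller kernel, and induction applies. ∎

**Lemma 2.3.** *Suppose that $\operatorname{cd}H<\infty$ and that $H_0$ is open and normal in $H$. Suppose that $H_0$ is projective relative to finitely many non-trivial pro-$p$ subgroups, and that the set $\mathcal K$ of their $H_0$-conjugates is $H$-invariant. Let $K_1,\dots,K_r$ represent the $H$-classes in $\mathcal K$. Then the groups $H_i=N_H(K_i)$ are pro-$p$, and $H$ is projective relative to them.*

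*Proof.* If $r=0$, then $\operatorname{cd}H=\operatorname{cd}H_0\le1$. Assume $r>0$. We have $H_i\cap H_0=K_i$. Since $H$ is torsion-free, the $H_i$ are pro-$p$ and form a malnormal family.

Fix a prime $\ell$. Put $X=\bigsqcup H/H_i$ and $\Delta=\ker(\mathbb F_\ell[[X]]\to\mathbb F_\ell)$. For a finite $\mathbb F_\ell[[H]]$-module $A$, there is a long exact sequence
$$H^n(H,A)\to\bigoplus_i H^n(H_i,A)\to\operatorname{Ext}^n_H(\Delta,A)\to H^{n+1}(H,A)\to\bigoplus_iH^{n+1}(H_i,A).$$
Obstructions to embedding problems with kernel $A$ are the classes in $H^2$, and equivalence classes of lifts form a torsor under $H^1$. So all such problems with prescribed lifts on the $H_i$ are solvable exactly when $\operatorname{Ext}^1_H(\Delta,A)=0$. The same holds for $H_0$, with the same space $X$. Hence Δ is projective over $\mathbb F_\ell[[H_0]]$.

We now use Serre's argument. Let $n$ be maximal such that $\operatorname{Ext}^n_H(\Delta,-)\neq0$, if there is such an $n$; the sequence shows $n\le\operatorname{cd}H$. This functor is right exact, and $A$ is a quotient of $\operatorname{Coind}_{H_0}^HA$. By Shapiro's lemma, $\operatorname{Ext}^n_H(\Delta,A)$ is a quotient of $\operatorname{Ext}^n_{H_0}(\Delta,A)$. Thus $n=0$, and Lemma 2.2 finishes the proof. ∎

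## 3. Narrow groups acting on trees

A **$G$-tree** $T$ is the standard graph of an injective finite graph of profinite groups with fundamental group $G$. Its vertex set $V$ and edge set $E$ are both closed. We write $H_m$ for the stabilizer of $m\in T$ in $H\le G$. A subgroup is *elliptic* if it fixes a vertex. *Maximal elliptic* subgroups are understood to be non-trivial.

We use the following standard facts [R, §§3.7, 3.9, 4.1, 6.3, 6.6].

* **(T1)** As an abstract graph, $T$ has no circuits. Every connected closed subgraph $S$ is simply connected. If $L\le G$ preserves $S$ and $L\backslash S$ is finite, then the quotient of $L$ by the subgroup generated by the stabilizers of vertices of $S$ is free profinite of rank $1-\chi(L\backslash S)$.
* **(T2)** The fixed subgraph of a subgroup is empty or connected as a profinite graph. A subgroup with an elliptic open normal subgroup is elliptic.
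* **(T3)** For every open $U\le G$, the graph $T$ is a $U$-tree.

**Lemma 3.1 (gluing).** *Let $U\le G$ be open and let $(\varphi,\pi)$ be an embedding problem for $U$. Suppose that to each vertex $v$ we assign an equivalence class of lifts on $U_v$. Assume that the assignment is $U$-equivariant and that the classes at the two ends of each edge $e$ agree on $U_e$. Then some lift on $U$ induces all these classes.*

Here $u\in U$ sends the class of ψ to that of $x\mapsto\tilde u\,\psi(u^{-1}xu)\,\tilde u^{-1}$, where $\pi(\tilde u)=\varphi(u)$.

*Proof.* Use the presentation of $U$ given by (T3). Moving outwards along a maximal subtree of $U\backslash T$, choose representative lifts that agree on its edge groups. For each remaining edge, with stable letter $t$, some preimage of $\varphi(t)$ conjugates one restriction to the other. Send $t$ to that preimage. ∎

**Lemma 3.2.** *Let $Y$ be a profinite graph with closed edge set. Let $C$ be a closed set of vertices such that each vertex outside $C$ meets at most one end of an edge. Let $f$ be a locally constant function from $C$ to a finite set, which agrees at the two ends of each edge having both ends in $C$. Then $f$ extends to a locally constant function on $V(Y)$ that agrees at the two ends of every edge.*

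*Proof.* On the closed set of edges with an end in $C$, let $g(e)$ be the value of $f$ at such an end. This is well defined and continuous. Extend $g$ to a locally constant function on $E(Y)$, and put $f(d_0e)=f(d_1e)=g(e)$. By the hypothesis on $C$, this defines $f$ consistently on the closed set $C\cup d_0E(Y)\cup d_1E(Y)$. It is continuous there, because this set is a quotient of the compact space $C\sqcup E(Y)\sqcup E(Y)$. Now extend it to $V(Y)$. ∎

Call $T$ **admissible** if there is an equivariant choice of closed normal subgroups $Z_v\trianglelefteq G_v$ such that:

* **(A1)** $G_e\cap G_{e'}\le Z_v$ for distinct edges $e,e'$ at $v$;
* **(A2)** $Z_v\cap Z_w=1$ for adjacent vertices $v,w$.

We will have $Z_v=1$ except for Seifert pieces. Call $T$ **2-acylindrical** if any two vertices fixed by an element $g\ne1$ are joined by a path of length at most 2. The reduced path between them is then fixed by $g$.

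**Lemma 3.3.** *Admissible trees are 2-acylindrical.*

*Proof.* Let $Y$ be the fixed subgraph of $g\ne1$, and let $C$ be the closed set of vertices $v$ with $g\in Z_v$. By (A1), a vertex outside $C$ meets at most one edge of $Y$. By (A2), no edge has both ends in $C$. So each abstract component of $Y$ has diameter at most 2.

Suppose there are two abstract components. If either misses $C$, add one of its vertices to $C$. Still no edge has both ends in $C$. Applying Lemma 3.2 to a non-constant function on $C$ contradicts (T2). ∎

For $H\le G$, let $D(H)$ be the abstract subgraph $\{m\in T:H_m\ne1\}$. Its *components* are always its abstract components. The next lemma is a version of an argument in [WZ2, LZ1].

**Lemma 3.4.** *Let $T$ be 2-acylindrical and $H\le G$ narrow. Each component Σ of $D(H)$ has a vertex $v$ such that $H_m\le H_v$ for all $m\in\Sigma$. The component lies within distance 2 of $v$, and its setwise stabilizer $H_\Sigma$ equals $H_v$.*

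*The groups $H_\Sigma$ are the maximal elliptic subgroups of $H$. They are self-normalizing, and the groups of distinct components intersect trivially.*

*Proof.* We first exclude *valleys*. A valley is a reduced path $v_0,e_1,v_1,\dots,e_n,v_n$, with $n\ge1$, whose edges and inner vertices all have the same stabilizer $C\ne1$ in $H$, while $A=H_{v_0}$ and $B=H_{v_n}$ properly contain $C$.

Given a valley, put $L=\overline{\langle A,B\rangle}$ and let $S$ be the union of the $L$-translates of the path. This is a connected closed subgraph. By (T1), $L\backslash S$ is a finite tree. It has no loops, so an element of $L$ carrying $e_i$ to $e_{i+1}$ would fix $v_i$. It would then lie in $C$ and fix $e_i$, which is absurd. Thus the path maps isomorphically onto $L\backslash S$.

For an open normal subgroup $U$ of $L$, write bars for images in $L/U$. Then
$$\chi(U\backslash S)=|L/U|\left(\frac1{|\bar A|}+\frac1{|\bar B|}-\frac1{|\bar C|}\right).$$
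Unless $[A:C]=[B:C]=2$, this is negative for small $U$. In that case $U$ maps onto $\widehat F_2$ by (T1), contrary to narrowness. If both indices are 2, then $C$ is normal in $L$ and fixes $S$. But every vertex of $S$ has valence at least 2, so $S$ contains arbitrarily long reduced paths. This contradicts acylindricity. Hence there are no valleys.

By compactness and Zorn's lemma, the stabilizer of a vertex of Σ lies in a maximal elliptic subgroup $H_v$. By acylindricity, $v\in\Sigma$. Take a reduced path $v=v_0,e_1,v_1,\dots$ in Σ. Suppose that $H_{e_n}\ne H_{v_n}$ for some $n$, and take $n$ least. Then
$$H_{v_0}\ge H_{e_1}=H_{v_1}\ge\dots\ge H_{e_n}.$$
By maximality, $H_{v_0}\ne H_{e_n}$. Let $i<n$ be the last index with $H_{v_i}\ne H_{e_n}$. The path from $v_i$ to $v_n$ is a valley, a contradiction. So stabilizers decrease along every reduced path from $v$ in Σ.

Each $H_m$ with $m\in\Sigma$ therefore fixes both $m$ and $v$, so Σ lies within distance 2 of $v$. The group $H_\Sigma$ acts without inversions on this bounded tree. It thus fixes a vertex of Σ, and so equals $H_v$. The remaining assertions follow because the fixed vertices of a non-trivial elliptic subgroup lie in a single component. ∎

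Say that $H\le G$ has the **lifting property** if the following holds. Suppose an embedding problem for $H$ has a lift on every vertex stabilizer, and lifts $\psi_i$ are prescribed on finitely many pairwise non-conjugate maximal elliptic subgroups. Then there is a lift on $H$ whose restrictions are equivalent to the $\psi_i$.

The special case $Q=1$ is the **extension property**. It says that homomorphisms from such subgroups to a finite group extend simultaneously to $H$, after conjugating each of them.

**Lemma 3.5.** *Let $p\ne q$ be primes. For infinitely many $n$ there are $\sigma_1,\sigma_2\in S_n$ of $p$-power order and $\sigma_3\in S_n$ of order $q$ such that any subgroup containing a conjugate of each $\sigma_i$ contains $A_n$.*

*Proof.* Let $s$ be the least positive integer congruent modulo $q$ to $-p^k$ for some $k$. The congruence then holds for infinitely many $k$. We have $s<q$, and $p\nmid s$ by minimality. For large such $k$, put $n=p^k+s$, so that $q\mid n$ and $p\nmid n$. Let $\sigma_1$ be a $p^k$-cycle, $\sigma_2$ a $p$-cycle, and $\sigma_3$ a product of $n/q$ disjoint $q$-cycles.

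Let $R$ contain elements of these three cycle types. Every $R$-orbit has size divisible by $q$, and one orbit omits at most $s<q$ points. So $R$ is transitive.

Consider a system of blocks of size $b>1$. If the $p^k$-cycle moves a block, its support is a union of blocks. Then $b$ divides both $p^k$ and $n$, which is impossible. So its support lies in one block, giving $b>n/2$ and hence $b=n$. Thus $R$ is primitive. It contains a $p$-cycle with $p\le n-3$, so it contains $A_n$ by Jordan's theorem. ∎

**Lemma 3.6 (one prime).** *Let $T$ be 2-acylindrical, and suppose that every finitely generated narrow subgroup of $G$ has the extension property. Let $H\le G$ be narrow and not elliptic, and suppose that some $H_v$ contains $\mathbb Z_p$. Then every $H_w$ is pro-$p$. If $H$ is finitely generated, it has at most $d(H)$ conjugacy classes of maximal elliptic subgroups.*

*Proof.* Let $K$ be a maximal elliptic subgroup of $H$ containing $\mathbb Z_p$. It is infinite, proper and malnormal, so it has infinite index.

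Suppose that a maximal elliptic subgroup $K_3$ contains an element $y\ne1$ generating a pro-$q$ group, with $q\ne p$. Put $Y=\langle y\rangle$ if $y$ has finite order, and $Y=1$ otherwise. Choose conjugates $K_1,K_2$ of $K$ such that $K_1,K_2,K_3$ lie in distinct $Y$-orbits. By compactness, they lie in distinct $YN$-orbits for some open normal subgroup $N$ of $H$.

For $i=1,2$, choose $x_i\in K_i\cap N$ generating a copy of $\mathbb Z_p$. Let $x_3$ be a non-trivial power of $y$ lying in $YN$. Put $J=\overline{\langle x_1,x_2,x_3\rangle}$. The groups $J_i=J\cap K_i$ are pairwise non-conjugate maximal elliptic subgroups of $J$.

We claim that $x_i$ generates $J_i$. Take an epimorphism α from $J_i$ to a finite group $R$, and the trivial map to $R$ on the other two subgroups. The extension property gives an epimorphism $J\to R$ that kills two of the generators and sends $x_i$ to a conjugate of $\alpha(x_i)$. So $\alpha(x_i)$ generates $R$, proving the claim.

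We can therefore map $J$ to $S_n$, sending each $x_i$ to a conjugate of the permutation $\sigma_i$ of Lemma 3.5. The commutator subgroup of $J$ thus maps onto $A_n$ for infinitely many $n\ge5$. These simple groups are pairwise non-isomorphic, so it maps onto their product. That product contains $\widehat F_2$: embed a cofinal sequence of finite quotients of $\widehat F_2$ in distinct factors. This contradicts narrowness.

Finally, by the extension property, $\operatorname{Hom}(H,\mathbb F_p)$ maps onto $\bigoplus\operatorname{Hom}(H_i,\mathbb F_p)$ for any finite set of pairwise non-conjugate maximal elliptic subgroups $H_i$. Each summand is non-zero, which gives the bound. ∎

## 4. The structure theorem

**Proposition 4.1.** *Let $T$ be an admissible $G$-tree with finite edge stabilizers, where $G$ is virtually torsion-free. Then every finitely generated narrow subgroup $H\le G$ has the lifting property.*

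*Proof.* Let $G_0$ be a torsion-free open normal subgroup of $G$. It acts freely on $E$. Put $H_0=H\cap G_0$ and
$$B=\{v\in V:H_v\text{ is infinite}\}=\{v\in V:(H_0)_v\ne1\}.$$

**Step 1: $B$ is a finite union of $H$-orbits.**

Every subgroup $J\le G_0$ has the extension property. Indeed, suppose homomorphisms are prescribed on $J_{v_1},\dots,J_{v_r}$, with the $v_i$ in distinct $J$-orbits. Choose an open subgroup $U$ with $J\le U\le G_0$, so small that the $v_i$ lie in distinct $U$-orbits and the homomorphisms extend to the $U_{v_i}$. Assign the trivial homomorphism to all other orbits and apply Lemma 3.1.

A non-trivial subgroup of $G_0$ fixes at most one vertex. So if $H_0$ is elliptic, then $|B|\le1$. Otherwise, if $B\ne\emptyset$, some vertex stabilizer in $H_0$ contains some $\mathbb Z_p$. Lemma 3.6, applied to the $G_0$-tree $T$, then proves the assertion. In particular, $B$ is closed.

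**Step 2: $D(H)$ has finitely many $H$-orbits of components.**

Suppose not. By Step 1 there are components $\Sigma_1,\Sigma_2,\dots$ in distinct orbits, all missing $B$. The groups $H_{\Sigma_i}$ are finite. Choose $c_i\in H_{\Sigma_i}$ of prime order. After passing to a subsequence, the $c_i$ all have the same image in $H/H_0$ and the same order $p$.

Put $W=H_0\langle c_1\rangle$. Let $\lambda:W\to\mathbb F_p$ be the homomorphism with kernel $H_0$ and $\lambda(c_i)=1$. Note that $W\cap H_{\Sigma_i}=\langle c_i\rangle$. Given any $s$ and $a_1,\dots,a_s\in\mathbb F_p$, we will construct a homomorphism $W\to\mathbb F_p$ with $c_i\mapsto a_i$. This is impossible for $s>d(W)$, and $d(W)$ is finite because $W$ is open in $H$.

Let $S=\{m\in T:W_m\not\le H_0\}$. It is a closed $W$-invariant subgraph, since $W\setminus H_0$ is compact. Choose a vertex $u_i$ fixed by $c_i$, with $c_i\in Z_{u_i}$ if possible. Put
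$$C=\{v\in V(S):v\in B\ \text{ or }\ Z_v\cap(W\setminus H_0)\ne\emptyset\}\ \cup\ Wu_1\cup\dots\cup Wu_s .$$
This set is closed and $W$-invariant. If $v\in V(S)\setminus C$, then $W_v$ has order $p$ and meets $Z_v$ trivially. By (A1), at most one edge of $S$ meets $v$.

We claim that no edge of $S$ joins $u_i$ to a vertex $w\in C$. Such an edge would be fixed by $W_{u_i}=\langle c_i\rangle$. So $w\in\Sigma_i$, $w\notin B$ and $W_w=\langle c_i\rangle$. There are then two possibilities.

* If $c_i\in Z_w$, then $c_i\in Z_{u_i}$ by the choice of $u_i$. This contradicts (A2).
* If $w=hu_j$ with $h\in W$, then $j=i$ and $h\in W\cap H_{\Sigma_i}=\langle c_i\rangle$. So $w=u_i$, contradicting (T1).

This proves the claim.

The ends of those edges of $S$ that have both ends in $C$ thus form a closed invariant set missing every $u_i$. Choose a locally constant function $f:W\backslash C\to\mathbb F_p$ that vanishes on this set and has $f(u_i)=a_i$. Extend it by Lemma 3.2 to the vertices of $W\backslash S$, and then to $W\backslash V$. Regard $f$ as a $W$-invariant locally constant function on $V$.

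The set $E'$ of edges with $f(d_0e)\ne f(d_1e)$ is compact and misses $S$. Hence $W_e=1$ for $e\in E'$. Let $N\le G_0$ be a small open normal subgroup of $G$, and put $U=WN$. Then λ extends to $U$, and $f$ is $U$-invariant. By compactness we may also assume that $U_e\le G_0$, and so $U_e=1$, for all $e\in E'$.

The homomorphisms $f(v)\cdot\lambda|_{U_v}$ now agree on all edge stabilizers. Lemma 3.1 gives a homomorphism $U\to\mathbb F_p$ with $c_i\mapsto a_i$, as required.

**Step 3: lifting.**

Let $\Sigma_1,\dots,\Sigma_r$ now represent all the orbits of components, and put $H_i=H_{\Sigma_i}$. The set
$$D(H)=B\cup\{m:H_m\not\le H_0\}$$
is closed. By Lemma 3.4, each $\Sigma_i$ is a ball of radius 2 in $D(H)$, so it is closed too.

Consider an embedding problem $(\varphi,\pi)$ as in the lifting property. By choosing additional lifts, we may assume that a lift $\psi_i$ is prescribed on every $H_i$. Using compactness, choose successively open normal subgroups $N_1\ge N_2\ge N_3$ of $G$, contained in $G_0$, as follows.

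1. The map φ kills $H\cap N_1$, and $\psi_i$ kills $H_i\cap N_1$. Extend them to $HN_1$ and $H_iN_1$ so that they kill $N_1$.
2. Put $O_i=N_2\Sigma_i$. If $u\in HN_2$ and $uO_i\cap O_j\ne\emptyset$, then $i=j$ and $u\in H_iN_1$.
3. Put $U=HN_3$. Then $U_m\le N_1$ for all $m$ outside $O=N_2D(H)$.

The third choice is possible because $O$ is open and $H$ acts freely on its complement.

For a vertex $v\in O_i$ we have $U_v\le H_iN_1$. Assign to $v$ the class of $\psi_i|_{U_v}$, and extend $U$-equivariantly over $O$. This is well defined by condition 2. To each vertex outside $O$ assign the trivial homomorphism, which is a lift by condition 3.

An edge of $O$ has both ends in one translate of one $O_i$, so the two classes agree on its stabilizer. An edge outside $O$ has trivial stabilizer in $U$. Lemma 3.1 gives a lift on $U$, and its restriction to $H$ is the required lift. ∎

Call a $G$-tree $T$ **fillable** if $(G,T)=\varprojlim(G_n,T_n)$ for an inverse sequence of surjective equivariant maps, preserving vertices and edges, in which each $T_n$ is an admissible $G_n$-tree with finite edge stabilizers and each $G_n$ is virtually torsion-free. By Lemma 3.3 and compactness, fillable trees are 2-acylindrical.

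**Theorem 4.2.** *Let $T$ be a fillable $G$-tree, with $G$ virtually torsion-free. Let $H\le G$ be finitely generated and narrow. Then $H$ has finitely many conjugacy classes of maximal elliptic subgroups, and it is projective relative to representatives $H_1,\dots,H_r$ of these classes. Moreover, $H$ is elliptic, or all $H_i$ are finite, or all $H_i$ are pro-$p$ for one prime $p$.*

*Proof.* We first show that $H$ has the lifting property. Let $(\varphi,\pi)$ be an embedding problem with a lift on every vertex stabilizer. Let $\psi_i$ be lifts on pairwise non-conjugate maximal elliptic subgroups $K_1,\dots,K_s$. Let $L_n$ be the image of $H$ in $G_n$. It is finitely generated and narrow, and φ factors through it for large $n$.

For large $n$, the image of $K_i$ in $L_n$ is non-trivial, so it lies in a unique maximal elliptic subgroup of $L_n$. Let $K_i^n\le H$ be the preimage of that subgroup. By uniqueness, the $K_i^n$ decrease with $n$. By compactness their intersection is elliptic in $T$, so it equals $K_i$.

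If $K_i^n$ and $K_j^n$ were conjugate for infinitely many $n$, compactness would make $K_i$ conjugate into $K_j$, forcing $i=j$. So the $K_i^n$ are pairwise non-conjugate for large $n$. Also, $\psi_i$ extends to a lift on an open subgroup of $H$, which contains $K_i^n$ for large $n$. Thus $\psi_i$ induces a lift on the image of $K_i^n$ in $L_n$ for large $n$.

Similarly, for each $v\in V$, a lift on $H_v$ extends to an open subgroup $R(v)$ of $H$. The compact sets
$$\{(h,w)\in H\times V: h\text{ fixes the image of }w\text{ in }T_n\}$$
decrease to $\{(h,w):hw=w\}$. Hence there is a neighbourhood of $v$ such that, for all large $n$ and all $w$ in that neighbourhood, the stabilizer in $H$ of the image of $w$ lies in $R(v)$. Finitely many such neighbourhoods cover $V$. So for large $n$ the induced problem for $L_n$ has a lift on every vertex stabilizer. Proposition 4.1 solves this problem, and we pull the solution back to $H$.

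Thus every finitely generated narrow subgroup of $G$ has the lifting property. It remains to prove finiteness and the trichotomy, and we may assume that $H$ is not elliptic.

If some $H_v$ is infinite, it contains some $\mathbb Z_p$, and Lemma 3.6 applies. Suppose instead that all $H_v$ are finite and that there are infinitely many classes of maximal elliptic subgroups. As at the start of Step 2 above, some open subgroup $W$ of $H$ then has infinitely many classes of maximal elliptic subgroups of the same prime order $p$. The extension property makes $\operatorname{Hom}(W,\mathbb F_p)$ infinite, a contradiction. ∎

## 5. Fillable trees from Dehn filling

We use the following published results.

* **(F1)** Virtually compact special groups are residually finite and cohomologically good [WZ2, Proposition 3.2; MZ]. Their completions are therefore virtually torsion-free, and have finite cohomological dimension when the group is torsion-free.
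* **(F2)** A hyperbolic virtually compact special group is hereditarily conjugacy separable [MZ, Theorem 1.1]. Consequently, the centralizer of an element is dense in its centralizer in the completion [M, Corollary 12.3].
* **(F3)** Let Γ be virtually compact special and hyperbolic relative to $P_1,\dots,P_m$. There are finite-index subgroups $\dot P_i\le P_i$ with the following properties. Let $N_i\trianglelefteq P_i$ be finite-index subgroups contained in $\dot P_i$, and let $K$ be their normal closure in Γ. Then:
  * $K\cap P_i=N_i$ [O];
  * $\Gamma/K$ is hyperbolic and virtually compact special ([W] for hyperbolic Γ, and [E, Theorem 2] in general);
  * $K$ is the free product of the groups $tN_it^{-1}$, where $1\le i\le m$ and $t$ runs over a suitable transversal of $P_iK$ in Γ [S].

**Lemma 5.1.** *A malnormal family of finite subgroups of a hyperbolic virtually compact special group remains malnormal in the completion.*

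*Proof.* Let $C_i,C_j$ be members of the family. Suppose that $1\ne c\in C_i$ and $\hat gc\hat g^{-1}\in C_j$. By (F2), $\hat gc\hat g^{-1}=gcg^{-1}$ for some $g$ in the discrete group. So $i=j$ and $g\in C_i$. The discrete centralizer of $c$ lies in the finite group $C_i$, so (F2) gives $g^{-1}\hat g\in C_i$. ∎

**Lemma 5.2.** *In (F3), suppose that Γ is torsion-free. Then the groups $P_i/N_i$ form a malnormal family in $\widehat{\Gamma/K}$.*

*Proof.* By Lemma 5.1 it suffices to prove malnormality in $\Gamma/K$. Compare [GM]; we give a direct argument. Put $X=\bigsqcup\Gamma/P_i$. We must show that a subgroup $\Lambda/K\le\Gamma/K$ of prime order fixes at most one point of $K\backslash X$.

By (F3), $K$ acts on a tree with vertex set $X$ and trivial edge stabilizers. Hence $\Delta=\ker(\mathbb ZX\to\mathbb Z)$ is a free $\mathbb ZK$-module. It has finite projective dimension over $\mathbb Z\Lambda$, since $\operatorname{cd}\Lambda<\infty$. Serre's argument, as in Lemma 2.3, shows that it is projective over $\mathbb Z\Lambda$. So $H_1(\Lambda,\Delta)=0$, and the map
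$$\bigoplus_{x\in\Lambda\backslash X}\Lambda_x^{\rm ab}\longrightarrow\Lambda^{\rm ab}$$
is injective.

The groups $K_x$, for $x\in X$, generate $K$. Factoring out their images on both sides gives an injection $\bigoplus\Lambda_x/K_x\to\Lambda/K$. So at most one orbit has $\Lambda_x\ne K_x$. Such orbits correspond exactly to the fixed points of $\Lambda/K$ in $K\backslash X$. ∎

For torsion-free Γ, take $N_i$ to be the intersection of the subgroups of index at most $n$ in $P_i$, with $n$ large. This gives quotients $\theta_n:\widehat\Gamma\to\widehat{\Gamma_n}$. Every finite quotient of Γ factors through some $\Gamma_n$, so $\widehat\Gamma=\varprojlim\widehat{\Gamma_n}$. It follows that $\overline{P_i}=\widehat{P_i}$, and that $\overline{P_i}$ is malnormal in $\widehat\Gamma$.

We will also use that a finite graph of profinite groups with finite edge groups is injective. If its vertex groups are virtually torsion-free, then so is its fundamental group, because finite subgroups are elliptic.

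**Lemma 5.3.** *Let Γ be torsion-free and virtually compact special. Let $\Lambda\le\Gamma$ be finitely generated, with $\widehat\Lambda\to\widehat\Gamma$ injective. Suppose that $\Lambda=A*_CB$ or $\Lambda=A*_C$, where either $C=1$ or Γ is hyperbolic relative to a finite family containing $C$. Then the completions of the vertex groups embed in $\widehat\Lambda$, and the associated $\widehat\Lambda$-tree is fillable.*

*Proof.* If $C=1$, the embeddings are standard and we use the constant sequence. Assume $C\ne1$.

We have just seen that Γ, and hence Λ, induces the full profinite topology on $C$. Let $A'\trianglelefteq A$ have finite index. Choose a finite-index subgroup $\Lambda'\trianglelefteq\Lambda$ whose intersections with the edge subgroups of $A$ lie in $A'$. Then Λ maps to the fundamental group of a graph of finite groups in which $A,B,C$ are replaced by $A/(A'\cap\Lambda')$, $B/(B\cap\Lambda')$ and $C/(C\cap\Lambda')$. That group is virtually free, hence residually finite. So Λ induces the full profinite topology on $A$, and likewise on $B$.

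Now replace the vertex and edge groups by $\theta_n(\overline A)$, $\theta_n(\overline B)$ and the finite group $\theta_n(C)$. In the HNN case, the second edge map is conjugation by $\theta_n(t)$, where $t$ is the stable letter. Let $G_n$ be the profinite fundamental group and $T_n$ its standard graph. Then $G_n$ is virtually torsion-free. Every finite quotient of $\widehat\Lambda$ factors through some $G_n$. Hence $\widehat\Lambda=\varprojlim G_n$, and its standard graph is $\varprojlim T_n$.

We check admissibility with all $Z_v=1$. For an amalgam, (A1) follows from the malnormality of $\theta_n(C)$ in $\widehat{\Gamma_n}$. For an HNN extension it follows in the same way, provided that $\theta_n(t)\notin\theta_n(\overline A)$. This holds for large $n$, because $t\notin\overline A$. ∎

## 6. Proofs of Theorems A and B and Corollary D

**Proof of Theorem A.** By work of Haglund, Hsu and Wise (see [WZ2, Theorem 1.4]), Γ has a finite-index subgroup $\Gamma_0$ with a malnormal quasiconvex hierarchy. That is, $\Gamma_0$ is built from trivial groups by finitely many amalgams and HNN extensions. Each group Λ that occurs is torsion-free, hyperbolic and virtually compact special, and its edge group $C$ is malnormal and quasiconvex in Λ. By [B, Theorem 7.11], Λ is hyperbolic relative to $C$. So Lemma 5.3 applies, with Λ as the ambient group.

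Let $L\le\widehat\Lambda$ be finitely generated and narrow. By Theorem 4.2 and Lemma 2.1(1), $L$ is projective relative to finitely many finitely generated narrow groups, each of which embeds in the completion of a vertex group. By induction on the hierarchy these groups are projective. By Lemma 2.1(2), so is $L$.

Hence a finitely generated narrow subgroup $H\le\widehat\Gamma$ has the projective open subgroup $H\cap\widehat{\Gamma_0}$. If Γ is torsion-free, then $\operatorname{cd}H<\infty$ by (F1), and so $\operatorname{cd}H\le1$. ∎

**Proof of Theorem B.** By [E, Theorem 1], a finite-index subgroup $\Gamma_0$ has a finite hierarchy with the following properties.

* Its terminal groups are trivial or isomorphic to peripheral subgroups. In particular, they are virtually abelian.
* Each edge group $C$ is undistorted and malnormal in $\Gamma_0$.
* Each edge group is full: an infinite intersection with a maximal parabolic subgroup has finite index in that subgroup.

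We may perform the splittings one edge at a time. By fullness and malnormality, $C$ contains every maximal parabolic subgroup that it meets non-trivially. It is relatively quasiconvex by [Hr, Theorem 1.5]. So $C$, together with the peripheral subgroups not conjugate into $C$, is a malnormal family of relatively quasiconvex subgroups extending the peripheral structure. By [Y, Theorem 1.1], $\Gamma_0$ is hyperbolic relative to this family. Lemma 5.3 therefore applies successively to all the splittings, with ambient group $\Gamma_0$.

Assume $H\ne1$, and choose an open normal subgroup $H_0$ of $H$ contained in $\widehat{\Gamma_0}$. Apply Theorem 4.2 and Lemma 2.1 down the hierarchy. We find that $H_0$ is projective relative to subgroups $K_1,\dots,K_s$, each conjugate into the closure of a terminal group. Moreover, either this family is $\{H_0\}$ or all its members are pro-$p$ for one prime $p$.

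Every subgroup of $H_0$ isomorphic to $\mathbb Z_p^2$ is $H_0$-conjugate into some $K_i$. Indeed, $\mathbb Z_p^2$ is not projective and has no proper non-trivial malnormal subgroup, so Theorem 4.2 makes it elliptic at each stage. Note also that a virtually abelian subgroup of Γ is either virtually cyclic or conjugate into some $P_j$.

Suppose first that the family is $\{H_0\}$. If the terminal group is virtually cyclic, then $H$ is virtually projective and hence projective. Otherwise $H_0$ is parabolic. Then so is $H$, since $H$ normalizes $H_0$ and the $\overline{P_j}$ are malnormal.

Now suppose that all $K_i$ are pro-$p$. Those not containing $\mathbb Z_p^2$ are torsion-free and virtually procyclic, hence projective. Delete them. The remaining ones are parabolic.

We claim that their $H_0$-conjugates are exactly the maximal virtually abelian subgroups of $H_0$ that contain a copy of $\mathbb Z_p^2$. Let $S\le H_0$ be virtually abelian and contain $\mathbb Z_p^2$. It has infinite intersection with a conjugate $K$ of some $K_i$. So $K$ meets an open abelian normal subgroup $S_0$ of $S$ non-trivially. Malnormality gives first $S_0\le K$ and then $S\le K$. This proves the claim.

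The set of these conjugates is therefore $H$-invariant. By Lemma 2.3, $H$ is projective relative to finitely many of their normalizers, which are pro-$p$. These normalizers are parabolic because the $\overline{P_j}$ are malnormal. Lemma 2.1(1) gives the bound on generators. ∎

**Proof of Corollary D.** By the theorems of Agol and Wise, $\pi_1M$ is virtually compact special and subgroup separable [AFW, W]. The necessity of the conditions follows from Theorems A and B and Lemma 2.1(3).

For the converse, subgroup separability implies that the completion of any finitely generated subgroup of $\pi_1M$ embeds in $\widehat{\pi_1M}$. In particular, $\widehat{\pi_1M}$ contains all free profinite groups of finite rank, and hence all finitely generated projective groups. This proves (1).

Suppose that $M$ has cusps. By ping-pong, $\pi_1M$ contains $\mathbb Z^2*\mathbb Z$, and hence every group $\mathbb Z^2*\dots*\mathbb Z^2*F_d$. So $\widehat{\pi_1M}$ contains $\widehat{\mathbb Z}^2$ and every free profinite product $\mathbb Z_p^2\amalg\dots\amalg\mathbb Z_p^2\amalg\widehat F_d$.

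Let $P$ be the corresponding free pro-$\mathcal C$ product. Its factors $\mathbb Z_p^2$ form a malnormal family [RZ, §9.1]. Consider an embedding problem for $P$, with lifts on these factors, whose kernel is an elementary abelian $\ell$-group. We may assume that φ is onto. If $\mathbb Z/\ell\in\mathcal C$, the universal property solves the problem. Otherwise $\ell$ does not divide the order of $P$, and the relevant groups $H^1$ and $H^2$ vanish. By Lemma 2.2, $P$ is projective relative to these factors. By Lemma 2.1(3), applied to the class of all finite groups, $P$ embeds in one of the free profinite products above. ∎

## 7. Proof of Theorem C

We use geometrization, the goodness of 3-manifold groups, and standard properties of JSJ decompositions [AFW]. We also use that the completions of the JSJ vertex and edge groups embed in the completion of the whole group [WZ1].

**Sufficiency.** Suppose that $H$ has type (b) or (c), with $H_i\le\widehat{\pi_1N_i}$. By Lemma 2.1(3), $H$ embeds in $H_1\amalg\dots\amalg H_r\amalg\widehat F_d$. By [RZ, §9.1], this embeds in $\widehat{\pi_1N_1}\amalg\dots\amalg\widehat{\pi_1N_r}\amalg\widehat F_d$. So we may take $M$ to be the connected sum of the $N_i$ and $d$ copies of $S^2\times S^1$.

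For necessity we may assume that $M$ is closed, since a manifold with boundary is a retract of its double.

**Prime manifolds.** We show that (a) or (b) holds when $M$ is prime. If $M$ is geometric, this follows from the definition of (a) or from Theorem A. So let $M$ be irreducible and non-geometric.

Choose a finite regular cover $M'$ in which every Seifert piece is a product $S_v\times S^1$, with $S_v$ an orientable surface and $\chi(S_v)<0$. Put $\Lambda=\pi_1M'$, and let $f_v$ denote the fibre of a Seifert piece. We claim that the profinite JSJ tree of $M'$ is fillable.

Let $n$ run through large factorials. In each edge group $\Lambda_e\cong\mathbb Z^2$, define
$$N_e=\begin{cases}\langle f_v^n,f_w^n\rangle&\text{if both sides of }e\text{ are Seifert, with fibres }f_v,f_w\in\Lambda_e,\\ \{g^n:g\in\Lambda_e\}&\text{otherwise.}\end{cases}$$
The fibres on the two sides of a JSJ torus are independent, so $N_e$ has finite index. Factor each vertex group by the normal closure of the incident $N_e$.

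At a hyperbolic vertex, Lemma 5.2 shows that the groups $\Lambda_e/N_e$ embed as a malnormal family in the completion of the quotient. Put $Z_v=1$.

At a Seifert vertex, write $\Lambda_e=\langle c_e,f_v\rangle$, where $c_e$ is a boundary curve of $S_v$. Then $N_e=\langle c_e^{a_en},f_v^n\rangle$ for an integer $a_e\ge1$. So the quotient is $\Phi_v\times\mathbb Z/n$, where $\Phi_v$ is the cocompact Fuchsian group obtained by capping off $S_v$ with cone points of orders $a_en$. The groups $\Lambda_e/N_e$ embed in it. The cone subgroups form a malnormal family in $\Phi_v$, and hence in $\widehat{\Phi_v}$ by Lemma 5.1. Thus (A1) holds with $Z_v=\mathbb Z/n$.

For adjacent Seifert pieces, the images of $\langle f_v\rangle$ and $\langle f_w\rangle$ in $\Lambda_e/N_e$ meet trivially. This gives (A2). Every finite quotient of Λ kills all the $N_e$ for large $n$, so the completions of these graphs of groups have the required inverse limit. The claim follows.

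Put $H_0=H\cap\widehat\Lambda$. The JSJ decomposition of $M'$ is canonical, so the set of maximal elliptic subgroups of $H_0$ is $H$-invariant. By Theorem 4.2 and Lemma 2.3, either $H_0$ is elliptic, or $H$ is projective relative to finitely many pro-$p$ subgroups, each of which has an open normal subgroup that is elliptic in the tree of $M'$.

Vertex groups of $M'$ are conjugate into vertex groups of $M$. By (T2), either $H$ itself or each of these pro-$p$ subgroups is therefore conjugate into the completion of a JSJ piece of $M$. For a Seifert piece, such a subgroup has type (a). For a hyperbolic piece, it has type (a) or (b) by Theorem B, because subgroups of $\widehat{\mathbb Z}^2$ have type (a). Lemma 2.1(2) now shows that $H$ has type (a) or (b).

**General closed manifolds.** The prime decomposition gives a $\widehat{\pi_1M}$-tree with trivial edge stabilizers. Its vertex groups are finite or torsion-free. So $\widehat{\pi_1M}$ is virtually torsion-free, and the constant sequence shows that the tree is fillable. Theorem 4.2 gives three cases.

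* If $H$ is elliptic, we are in the prime case.
* If all the $H_i$ are pro-$p$, apply the prime case to each of them. Lemma 2.1(2) gives (b).
* If all the $H_i$ are finite, they lie in fundamental groups of spherical summands. These summands are Seifert fibred, which gives (c).

**The structure in case (a).** If $\pi_1N$ is not virtually soluble, then $N$ is Seifert fibred over an orbifold $O$ with $\chi(O)<0$, whose only singularities are cone points. Let $Z$ be the intersection of $H$ with the closure of the fibre subgroup. It is procyclic and torsion-free, $H$ acts on it by $\pm1$, and $H/Z$ embeds in $\widehat{\pi_1O}$.

If $O$ has boundary, then $\pi_1O$ is a free product of cyclic groups. Theorem 4.2 gives the assertion, after deleting the projective members of the family.

Suppose that $O$ is closed. The narrow group $H/Z$ has infinite index in $\widehat{\pi_1O}$. So we may replace $O$ by a cover of arbitrarily large degree whose completion still contains $H/Z$. Then $O$ has large genus or many cone points. In either case, some simple closed curve $c$ separates it into two orbifolds of negative Euler characteristic.

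For large $n$, killing $c^{n!}$ turns each side into a closed hyperbolic orbifold in which $\langle c\rangle$ is a malnormal cone subgroup of order $n!$. By Lemma 5.1, the profinite tree of this splitting is fillable. Theorem 4.2 and Lemma 2.1(2) reduce the assertion to the case with boundary. ∎
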